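# Termination of Beggar-My-Neighbor is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that deciding whether a game of Beggar-My-Neighbor terminates is PSPACE-complete, for the ordinary rules and arbitrary starting hands. We also show that the longest terminating game and the longest cycle with at most $n$ cards both last $2^{\Theta(n)}$ tricks. The construction uses only number cards, jacks and queens, split unequally between the players. It identifies particles that travel through one player's hand, and uses their collisions to simulate a Turing machine.

## Introduction

In Beggar-My-Neighbor (BMN), two players take turns moving the top card of a face-down hand onto a common pile. A jack, queen, king or ace demands a payment of one, two, three or four cards from the opponent. If a court card appears during a payment, that payment stops and the other player must pay for the new card. A payment completed in number cards ends the *trick*. The player who was paid puts the pile under their hand, in the order it was played, and leads the next trick. The game terminates when one player has every card.

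A *position* consists of the two hands and the name of the leader. As in [3], we write hands from the top down, with `-` for a number card.

Conway asked whether the game always terminates, and Casella et al. [3] showed that it need not. This leaves the problem of telling which games terminate. The same authors also ask how long a terminating game can be. We answer both questions for decks of growing size.

**Theorem 1.** *It is PSPACE-complete to decide whether the game starting from a given position terminates. This remains true if the only court cards are jacks and queens and player 2 starts with the six cards* `Q-Q-J-`.

**Theorem 2.** *Among games with at most $n$ cards, the longest terminating game has $2^{\Theta(n)}$ tricks. So does the longest cycle.*

Thus no polynomial-time test for termination exists unless P = PSPACE. Neither outcome can always be certified by a short, quickly checkable proof unless NP = PSPACE.

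Both theorems allow any composition of the deck and any split between the players. Our games are *unbalanced* in the sense of [3], and their decks are not unions of standard packs. We do not prove the theorems for equal deals, and our constants are far too large to say anything about 52 cards.

## History of the problem

Beasley [2] studied the lengths of random games, and Paulhus [6] publicized Conway's question and found cycles in reduced decks. Decades of computer search produced terminating games of up to 1164 tricks; the records are collected in [3]. That paper found a non-terminating deal by assembling independent *pieces* in player 1's hand while player 2 repeatedly returns to `J-`. Andorno, Cernoia, Duiz and Michelangeli [1] have since automated the search for cycles in several deck sizes. We know of no earlier hardness result for BMN, and of no superpolynomial lower bound on the length of terminating games. Weed [10] proved PSPACE-hardness for a multiplayer version of War, in which the players make choices.

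Several ideas below are borrowed. Our starting point is Casella's Ansatz [3], and the piece `--Q-Q` listed there is the one that ends our games. We depart from the Ansatz by letting player 2 carry cards from one piece to the next. The result is a filter automaton in the spirit of Park, Steiglitz and Thurston [5]. Its simplest particles behave as in the box-ball system [9] with a carrier [8]. Storing data in the displacements of such particles goes back to Steiglitz, Kamal and Watson [7]. The reversible simulation in Appendix B is the Euler tour method of Lange, McKenzie and Tapp [4].

## Constructing a computer from cards

We first reduce a family of games to a rule on integers, and then to a runner moving stones around a circular track. Next we write a schedule of stone movements that follows a given computation. Finally we show that one fixed program makes the runner obey the schedule, whatever the data.

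### Blocks and the carrier

Define the *tokens* **q** = `-Q` and **j** = `-J-`. A *block of size $a$* is the word $\mathbf q^{a-1}\mathbf j$. A *mined* block, of size at least 2, ends in `J-` in place of **j**.

We consider positions in which:

- player 1 leads, and holds `-` followed by a sequence of blocks;
- player 2 holds $\mathbf q^{r}\mathbf j$ with its first card removed.

We call $k=2r+1$ the *carrier*.

**Lemma 3.** *Let the top block have size $a$, let $e\ge0$ be largest with $(2^e-1)k<2a$, and put*
$$a'=2a-(2^e-1)k,\qquad k'=(2^{e+1}-1)k-2a .$$
*If the top block is mined and $a'=1$, then player 1 wins the game. Otherwise, once player 1 next wins a trick, the position has the same form, with carrier $k'$. The top block has been removed, and a block of size $a'$ has been added at the bottom. The new block is mined exactly when the old one was.*

*Proof.* Suppose the leader holds `-` followed by whole tokens, and the opponent holds whole tokens less the first card. Suppose also that each has a jack. The lead supplies the opponent's missing card, so the opponent's first token forms on the pile. A queen demands two cards, so it is answered by the first two cards of the other player's next token. A jack is answered by the first card of the other player's next token. This completes a **j** on the pile and ends the trick. The winner still holds the last `-` of that **j**, so the supposition holds again.

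In terms of tokens, then, the players alternate strictly, and whoever plays **j** takes the pile. Number the tokens played $1,2,3,\dots$, so that player 2 plays at odd times. Player 2's only jack comes at time $k$. After a pile of $t$ tokens is won with it, it comes again $2t$ later. It is therefore played at times $k,3k,7k,\dots$, while player 1's jack is played at time $2a$. This gives $a'$ and $k'$.

The token `J-` acts just like **j** when it follows a queen. It follows player 2's jack exactly when $a'=1$. In that case player 1 answers a jack with a jack, and player 2 pays their last card. ∎

We think of the blocks as a ring around which the carrier circulates. These are the values of $(a',k')$ that we need.

| | $a=1$ | $a=2$ | $a=3$ | $a=4$ | $a=5$ | $a=6$ |
|---|---|---|---|---|---|---|
| $k=1$ | 1, 1 | 1, 3 | 3, 1 | 1, 7 | 3, 5 | |
| $k=3$ | 2, 1 | 1, 5 | 3, 3 | 5, 1 | | 3, 9 |
| $k=5$ | 2, 3 | 4, 1 | 1, 9 | | | |
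| $k=7$ | 2, 5 | 4, 3 | 6, 1 | | | |
| $k=9$ | 2, 7 | | | | | |

On a background of 1's, a lone 2 advances one block per circuit and a pair of 2's advances two. A 3 stays where it is and lets carriers 1 and 3 pass unchanged. These three particles will serve as program, runner and stones.

### The runner and the stones

A *program* is a cyclic word of $\Lambda$ letters, of which $K$ are *marks* and the rest are *blanks*. Its *track* is $\mathbb Z/L$, where $L=\Lambda+K+1$ is assumed large. Stones lie at distinct points of the track, and some of them are called *posts*. A runner stands at a point $v$ and has a pointer $\tau$ into the program.

A *step* adds 2 to $v$ and 1 to $\tau$. When a step ends on a stone, the runner *lands* on it. It then performs one of the following reactions before stepping again. We will never need any other case.

| Reaction | Program | Other stones | Effect |
|---|---|---|---|
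| push | letter $\tau$ is a mark | none at $v+1,v+2$ | Stone and runner go to $v+2$. |
| hop | letter $\tau$ is a mark | one at $v+1$; none at $v+2,v+3$ | Stone and runner go to $v+3$. The stone at $v+1$ goes to $v+2$. |
| kick | letters $\tau,\tau+1,\tau+2$ are blank | none at $v+1,\dots,v+5$ | Stone and runner go to $v+5$, and $\tau$ increases by 1. |

Regarding $v$ and $\tau$ as integers, define the *phase* $\varphi=v-2\tau$. A step preserves it, a push adds 2, and a hop or kick adds 3.

To turn a state of the track into cards, take $k=5$, so that player 2 holds `Q-Q-J-`. Read the program once around from the pointer, writing the block size 1 for each blank and the sizes 1, 2 for each mark. Append a final 1. These $L$ blocks are the *sites*.

For a stone at $v+x$, with $0\le x\le L$, insert a block of size 3 after $x$ sites. Mine it if the stone is a post. A stone at the runner's own point has $x=0$ if the runner has just landed on it, and $x=L$ if the runner has just moved it.

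**Lemma 4.** *If the runner lands on a post, the game terminates. Every step, and every reaction after a landing on another stone, is carried out by one or more tricks of the game.*

The first assertion is the entry $k=5$, $a=3$ of the table. The second is verified by the traces in Appendix A. Note that a post may safely be the *second* stone in a hop.

### Carousels

A *carousel* consists of finite sets $\mathcal A,\mathcal B$, a permutation $\pi$ of $\mathcal A\times\mathcal B$, and a set of *flagged* elements of $\mathcal A\times\mathcal B$. We require elements of $\mathcal B$ to contain a bit that $\pi$ always flips. For odd $N$, a *history* is a sequence $H_i=(\alpha_i,\beta_i)$, $i\in\mathbb Z$, with
$$H_{i+1}=\pi(\alpha_{i-N},\beta_i).$$
The *initial data* $\alpha_{-N},\dots,\alpha_0,\beta_0$ determine it in both directions. Since $\pi$ is a permutation, every history is periodic. The flipped bit ensures that $H_i\ne H_{i-N}$.

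**Lemma 5.** *For each deterministic one-tape Turing machine there is a carousel with the following property. Given an input, and an odd $N$ at least the space used on it, one can compute initial data in polynomial time such that some $H_i$ with $i\ge0$ is flagged if and only if the machine accepts. If it accepts after $T$ steps, the first such $i$ is at least $T-1$.*

The proof is in Appendix B. From now on we fix a carousel.

Put $C_i=(\alpha_{i-N},\alpha_i,\beta_i)$. Number all possible pairs $H$ and triples $C$ in a single list, and identify item $c$ with the integer $100\cdot2^c$. The difference of two distinct items then determines both. Let $R$ be the largest of these integers, and put $M=4N+2$. Define
$$h_{4i}=h_{4i+1}=h_{4i+2}=H_i,\qquad h_{4i+3}=C_i,$$
$$d_m=h_m-h_{m-M},\qquad \xi_m=h_{m+3-M}-h_m,\qquad \sigma_m=d_m+\xi_m=h_{m+3-M}-h_{m-M}.$$
The last three are multiples of 100 of absolute value less than $R$. Direct substitution gives
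$$\sigma_{m+M}=\sigma_m+d_{m+3}-d_m,\qquad \xi_{4i}=\xi_{4i+1}=-d_{4i+2}.\tag{1}$$

**Lemma 6.** *Independently of the history and of $N$, the number $\xi_m$ and the residue of $m$ modulo 4 determine $h_m$, $d_m$ and $d_{m+3}$.*

*Proof.* The relevant terms are these.

| $m$ | $h_{m-M}$ | $h_{m+3-M}$ | $h_m$ | $h_{m+3}$ |
|---|---|---|---|---|
| $4i$ | $H_{i-N-1}$ | $H_{i-N}$ | $H_i$ | $C_i$ |
| $4i+1$ | $C_{i-N-1}$ | $H_{i-N}$ | $H_i$ | $H_{i+1}$ |
| $4i+2$ | $H_{i-N}$ | $C_{i-N}$ | $H_i$ | $H_{i+1}$ |
| $4i+3$ | $H_{i-N}$ | $H_{i-N+1}$ | $C_i$ | $H_{i+1}$ |

The two middle terms in each row are distinct, so $\xi_m$ determines them. They contain $\alpha_{i-N}$ and $H_i$, which give the last term.

It remains to recover $h_{m-M}$. In the first two rows, applying $\pi^{-1}$ to both middle terms gives $\alpha_{i-2N-1}$, $\beta_{i-N-1}$ and $\alpha_{i-N-1}$. In the third row, $C_{i-N}$ contains $H_{i-N}$. In the fourth, $C_i$ contains $\alpha_{i-N}$, and $\pi^{-1}(H_{i-N+1})$ contains $\beta_{i-N}$. ∎

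### A schedule for the stones

The runner will normally be on even points, so it lands on even stones and passes odd ones. At any time, three consecutive stones are even and are being pushed along, while the others rest. Information is carried by the times at which stones start and stop.

Put
$$D=10R,\qquad G=18D+30,\qquad L=NG-2,$$
with $N$ large. Define the following base values.

| $m$ | 0 | 1 | 2 | 3 | added when $m$ grows by 4 |
|---|---|---|---|---|---|
| $\bar s_m$ | $0$ | $2D$ | $3D$ | $4D$ | $6D$ |
| $\bar x_m$ | $1$ | $4D+7$ | $8D+19$ | $12D+25$ | $G$ |
| $\bar z_m=\bar x_m-2\bar s_m$ | $1$ | $7$ | $2D+19$ | $4D+25$ | $6D+30$ |

For a given history, put
$$s_m=\bar s_m+d_m,\qquad x_m=\bar x_m+2\sigma_m,\qquad z_m=x_m-2s_m=\bar z_m+2\xi_m,$$
and let $p_i=6D+13+iG$.

There are $N$ posts and $M$ other stones. We label them by all integers, with post $i+N$ the same as post $i$ and stone $m+M$ the same as stone $m$. Their locations are written as integers, to be read modulo $L$. Post $i$ waits at $p_i$, and stone $m$ waits at $x_m$.

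The schedule is divided into *laps* of the runner. In a *plain lap* the runner pushes the three moving stones. When the count of plain laps reaches $s_m$, *handover $m$* stops stone $m-3$ and starts stone $m$.

If $m\not\equiv2\pmod 4$, the handover is a single lap, in which the runner kicks stone $m-3$ and then kicks stone $m$. If $m=4i+2$, the handover is the following three-lap *crossing* of post $i$. Here $p=p_i$.

| Lap | Stone $4i-1$ | Stone $4i$ | Stone $4i+1$ | Stone $4i+2$ | Post afterwards |
|---|---|---|---|---|---|
| 1 | push | push, $p-7\to p-5$ | hop, $p-1\to p+2$ | kick | $p+1$ |
| 2 | push | kick, $p-5\to p$ | kick, $p+2\to p+7$ | push | $p+1$ |
| 3 | kick | hop, $p\to p+3$ | push, $p+7\to p+9$ | push | $p+2$ |

**Lemma 7.** *As long as the runner finds the program letters required by the scheduled reactions, its landings are exactly the scheduled ones, and the conditions on other stones are met.*

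*Proof.* We check locations, then distances, then parities.

After $s$ plain laps, a moving stone $m$ is at $z_m+2s+\varepsilon$, where $\varepsilon$ is the distance it has moved during handovers. When it stops, $\varepsilon=20$ if $m\equiv0,1$ and $\varepsilon=14$ if $m\equiv2,3\pmod4$. In all four cases the base values satisfy
$$\bar x_m+2(\bar s_{m+3}-\bar s_m)+\varepsilon=\bar x_{m+2}+2=\bar x_{m+M}-L .$$
By (1), stone $m$ therefore stops at $x_{m+M}-L$, which is where it is next needed. Likewise post $i$ is left at $p_i+2=p_{i+N}-L$.

Resting stones lie within $2R+2$ of the points $\bar x_m$. These points and the $p_i$ are more than $2D$ apart, and $p_i$ lies between $\bar x_{4i+1}$ and $\bar x_{4i+2}$. Also $z_{m+1}-z_m>2D-4R$, except that $z_{4i+1}-z_{4i}=6$. So the only stones that come within distance 10 of one another are stones $4i$ and $4i+1$ and post $i$.

Stone $4i+1$ is one point ahead of stone $4i$ when it is started. The two then move six points apart, until stone $4i$ is stopped one point behind stone $4i+1$. When crossing $i$ begins, stone $4i+1$ is at $z_{4i+1}+2s_{4i+2}+5$. By (1) this is $p_i-1$, as the crossing table requires. The conditions on other stones can now be read off in each case.

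Outside handovers, the moving stones are even, and the resting stones and posts are odd. The runner starts each lap even, and changes parity at each kick or hop. In a one-lap handover it is odd from near $\bar x_{m-1}$ until it reaches $x_m$. This stretch contains no post, and its only other stones are the two moving ones. So the next landing is on stone $m$.

In a crossing, the runner is odd between the two reactions of each lap that are not pushes. The table shows that it meets no other odd stone there. The post is even only while it is at $p+1$. The runner then steps over it in lap 2 and hops over it in lap 3. ∎

### Writing the program

The schedule depends on the history, but the program must be fixed in advance. We show that different histories never ask for conflicting letters.

Number the laps so that handover $m$ begins in lap $s_m+u_m$, where
$$(u_{4i},u_{4i+1},u_{4i+2},u_{4i+3})=(6i,\;6i+1,\;6i+2,\;6i+5).$$
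Each lap of a crossing adds 10 to the phase, and every other lap adds 6. We normalize the phase to be $6\ell+4c$ at the start of lap $\ell$. Here $c$ counts the crossing laps so far, and equals $3i$ when crossing $i$ begins.

Every scheduled landing now has a lap $\ell$, a location $x$ and a phase $\varphi$. Define its *key* to be $y=x-\varphi+3\ell$. The runner's integer coordinate at the landing is $x+\ell L$, so its pointer satisfies
$$2\tau=y+\ell(L-3).\tag{2}$$

Put $\mu=6D+6$. Delaying a history by one index adds $G$ to $x$, adds $\mu$ to $\ell$, and adds $6\mu+12$ to $\varphi$. Since $G=3\mu+12$, the keys are unchanged. Hence all keys, for all histories and all odd $N$, lie in one bounded interval $[-Y,Y]$.

**Lemma 8.** *Suppose a kick in one history and a landing in another have the same lap number, and keys differing by at most 4. Then the second landing is also a kick. If either is in the second lap of crossing $i$, then so is the other, and the two histories have the same $H_i$.*

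*Proof.* Let the landings be on stones $m$ and $m'$, and use primes for the second history. A given handover occurs within $R+2$ laps of a time independent of the history, and these times are at least $10R$ apart. So at the start of the common lap, the two counts of plain laps differ by at most 3, and the two phases by at most 12.

Within a lap, the phase grows by at most 8 before a landing. Hence $|x-x'|\le24$. Since $x=z_m+2s+\varepsilon$ with $0\le\varepsilon\le20$, we get $|z_m-z'_{m'}|\le50$.

The spacing of the $\bar z_m$ now forces $m'=m$ or $\{m,m'\}=\{4i,4i+1\}$. The $\xi$'s are multiples of 100 and $\xi'_{4i}=\xi'_{4i+1}$, so in either case $\xi_m=\xi'_m$.

Stone $m$ is kicked only in handovers $m$ and $m+3$ and, if $m$ is $4i$ or $4i+1$, in crossing $i$. By Lemma 6 and (1), $\xi_m$ determines when each of these takes place. So the common lap is the same lap of the same handover in both histories.

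If $m'=m$, the second landing is therefore a kick. The same holds if $\{m,m'\}=\{4i,4i+1\}$, because no lap kicks one of these stones and pushes or hops the other. Finally, a kick in the second lap of crossing $i$ is on stone $4i$ or $4i+1$, and then $\xi_m$ determines $h_m=H_i$. ∎

Call a crossing *flagged* if its $H_i$ is flagged. In a flagged crossing we want a push in place of the first kick of lap 2. Stone $4i$ and the runner then go from $p-5$ to $p-3$. Two steps later, the runner lands on the post at $p+1$.

**Proposition 9.** *There is an infinite arithmetic progression of odd $N$ with the following property. From initial data of a history, one can compute in polynomial time a position with $O(N)$ cards whose game terminates if and only if some $H_i$ with $i\ge0$ is flagged. If $i$ is the first such index, the game lasts at least $i$ tricks.*

*Proof.* Choose a large odd $N_0$, and put $\lambda=N_0G-5$ and $\Pi=\mu\lambda/2$. We may assume $\lambda>2Y+4$ and $\lambda>G$. To each landing in each history, attach the residue
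$$\tau=(y+\ell\lambda)/2\pmod\Pi .$$
The quotient is an integer, because $x$ and $\varphi$ have the same parity and $\lambda$ is odd. We prescribe some letters of a cyclic word of length $\Pi$:

- Letter $\tau$ is a mark for every push and hop, and for the first kick in lap 2 of every flagged crossing.
- Letters $\tau,\tau+1,\tau+2$ are blank for every kick that is not in lap 2 of a flagged crossing.

Suppose two residues differ by at most 2. Since $\lambda>2Y+4$, the keys differ by at most 4 and the lap numbers agree modulo $\mu$. After shifting one history, the lap numbers are equal. Lemma 8 now shows that no letter is prescribed to be both a mark and a blank.

At most $3\mu(2Y+1)$ letters are prescribed, a bound independent of $N_0$. For large $N_0$ there is a prime $P$ between $1.1\Pi$ and $1.9\Pi$, and we can fill in the other letters so that the word has exactly $P-\Pi$ marks. This prime exceeds $\mu$, $\lambda$ and $G$. Take the progression of large $N$ satisfying
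$$N\equiv N_0\pmod{\mu\lambda},\qquad NG\equiv3\pmod P .$$
These $N$ are odd, since $\mu$ is even.

Let the program be our word repeated $(NG-3)/P$ times. Its track has length $NG-2=L$, as required. Moreover $L-3\equiv\lambda\pmod{2\Pi}$. By (2), the pointer at each scheduled landing is then congruent to the attached residue.

Start the track at the beginning of handover 0. Place stones $-3,\dots,M-4$ and posts $0,\dots,N-1$ where the schedule puts them. Place the runner one step behind stone $-3$, and set its pointer to give the scheduled phase. These locations can be computed by running the carousel $O(N)$ steps forwards and backwards. The resulting position has $L$ sites and $5N+2$ stones, and so $O(N)$ cards.

By Lemmas 4 and 7, the game follows the schedule until lap 2 of the first flagged crossing. There the runner lands on a post, and the game ends. If no crossing with $i\ge0$ is flagged, the game follows the schedule forever. ∎

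## Hard games and long games

There are at most $2(n+1)5^n$ positions with $n$ cards, and a terminating game never repeats one. This gives both upper bounds in Theorem 2. It also puts the termination problem in PSPACE, since we can play the game while counting tricks.

*Proof of Theorem 1.* Fix a one-tape machine that decides a PSPACE-complete language in polynomial space, and take its carousel from Lemma 5. Given an input, choose the least $N$ in the progression of Proposition 9 that is at least the space bound. Lemma 5 and Proposition 9 produce, in polynomial time, a position that terminates exactly when the input is accepted. It has the form stated in the theorem. ∎

*Proof of Theorem 2.* Fix a machine that counts in binary through all values of a $t$-bit register and then accepts. It uses $t+2$ cells and at least $2^t$ steps. Given a large $n$, we can choose $N=\Theta(n)$ in the progression so that the position has at most $n$ cards. Take $t=N-2$. The resulting game terminates after at least $2^t-1=2^{\Omega(n)}$ tricks.

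For cycles, note that these histories have least period at least $2^t$. Indeed they are periodic, and their first flagged term has index at least $2^t-1$. Apply Proposition 9 to the same carousel with all flags removed, choosing $N$ and $t$ in the same way. The game now never ends. Suppose it enters a cycle of $c$ tricks.

For some large $i$ and some $1\le c'\le c$, the positions at the beginning of handovers $4i$ and $4(i+c')$ coincide. A position determines the subsequent sequence of reactions. It therefore determines all later values of
$$s_{4j+3}-s_{4j+2}=D+C_j-H_j,$$
and each of these determines $H_j$. So the history has period $c'$, and $c\ge 2^t$. ∎

## Conclusion

Beggar-My-Neighbor offers its players no choices, yet it can carry out any polynomial-space computation. Predicting whether it ends is as hard as any problem in PSPACE, and its longest games and cycles are exponentially long.

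Three questions remain. Do the theorems hold for equal deals of several standard packs? Do they hold when jacks are the only court cards? And how does the probability that a random deal terminates behave as the deck grows?

## Appendix A: Traces of the runner's moves

We complete the proof of Lemma 4. The word of sites ends in 1 and has no two adjacent 2's. Consider a stretch of such sites, entered with carrier 1, or entered with carrier 3 at a site of size 1. By the table after Lemma 3, each 2 in the stretch moves to the next site, and the carrier is always 1 or 3. Stones inserted in the stretch are unchanged and have no effect.

In each trace, the first row is player 1's hand, and the carrier starts at 5. Stones not involved in the reaction are omitted. Each later row shows the ring after one more circuit of the carrier. The last circuit stops at the bar, where the carrier is again 5.

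We write `W0` for the remaining sites and `Wj` for that word with its last $j$ letters deleted. Its last four letters are `g f e 1`, so `W0 = W4 g f e 1`.

```
step on a mark     1 2 W0
                   2 1 | W0

step on a blank    1 1 W0
                   2 2 1 W1
                   1 1 | 1 W1

push               3 1 2 1 W0
                   1 2 4 2 1 W1
                   1 1 5 1 2 1 W2
                   e 1 3 | 1 2 1 W2

hop                3 1 3 2 1 W0
                   1 2 6 1 2 1 W1
                   1 1 3 2 4 2 1 W2
                   e 1 3 1 5 1 2 1 W3
                   f e 3 1 3 | 1 2 1 W3

kick               3 1 1 1 1 W0
                   1 2 2 2 2 1 W1
                   1 1 1 4 1 2 1 W2
                   e 1 1 1 2 4 1 1 W3
                   f e 1 1 1 5 1 1 1 W4
                   g f e 1 1 3 | 1 1 1 W4
```

Player 1's new hand is the last row, read cyclically from the bar. In the five cases, its sites are

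`W1 1 2 1`, `1 W0 1`, `1 2 1 W0`, `1 2 1 W0`, `1 1 1 W0 1`.

So the pointer advances by one letter in a step or kick, and is unchanged in a push or hop.

The numbers of original sites to the left of the bar are 2, 2, 2, 3 and 5. These are the distances by which the runner advances relative to the omitted stones. The displayed stone that was landed on reappears at $x=L$. The second stone of a hop reappears at $x=L-1$.

The omitted stones meet only carriers 1 and 3. In a step, a stone at $x=1$ meets carrier 3, and a stone at $x=2$ ends on top of the hand, ready for a landing. In a reaction, the conditions on other stones keep them beyond every place where the carrier exceeds 3.

Finally, the second stone of a hop stays in the same block, whose size is always 3 or 6. If that block is mined, it stays mined and does not end the game. ∎

## Appendix B: From Turing machines to carousels

We prove Lemma 5, using the Euler tour method of [4].

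By adding states, arrange that each instruction either rewrites the scanned symbol without moving, or moves the head regardless of the symbol. Arrange also that a state entered by a move is entered by no other instruction. The accepting state halts and is not the initial state.

Run the machine on a circular tape of $N+2$ cells. Form the graph whose vertices are configurations and whose edges are steps. Label each end of an edge by its instruction and orientation. The labels at a configuration depend only on its state and scanned symbol. Fix a cyclic order on them for each state and symbol.

The *tour* is the walk that, on arriving along an edge, leaves along the next edge in that order. Start it just after the machine's first step. Each vertex has at most one outgoing edge. So the component of the initial configuration contains an accepting configuration exactly when the input is accepted. In that case the component is a tree, and the tour traverses every edge. If acceptance takes $T$ steps, the tour needs at least $T-1$ moves to reach the accepting configuration.

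The tour is itself performed by a one-tape machine, whose state $I$ is the oriented instruction just traversed. In one move it replaces $I$ and the scanned symbol by a new state $I'$ and symbol. It then shifts the head by an amount $\delta(I')\in\{-1,0,1\}$. The new state and symbol determine the old state and symbol, because they identify the label by which the configuration was left. Extend this injective rule to a permutation $\rho$ of all state–symbol pairs.

A *record* consists of a tape symbol and three slots, indexed by $\delta=-1,0,1$. Slot $\delta$ is empty or holds a state $I$ with $\delta(I)=\delta$. Let $\hat\rho$ apply $\rho$ to records with exactly one occupied slot, placing the new state in its proper slot. Let it fix all other records. Then $\hat\rho$ is a permutation.

Let $\mathcal A$ be the set of records. Define $\alpha_{i+1}$ by applying $\hat\rho$ to the record assembled from:

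- slot $-1$ of $\alpha_{i-N}$;
- the symbol and slot 0 of $\alpha_{i-N-1}$;
- slot 1 of $\alpha_{i-N-2}$.

Record $\alpha_i$ represents tape cell $i$ modulo $N+2$. A state in its slot $\delta$ is next used at index $i+N+2+\delta$, which represents the cell to which the head has moved. So the recurrence simulates the tour, provided $\alpha_{-N-1},\dots,\alpha_0$ hold the tape, the head is in $\alpha_0$, and all other slots of $\alpha_{-N-2},\dots,\alpha_0$ are empty.

Let $\beta_i$ consist of the symbol and slots 0 and 1 of $\alpha_{i-N-1}$, slot 1 of $\alpha_{i-N-2}$, and a bit that flips with each $i$. The map $(\alpha_{i-N},\beta_i)\mapsto(\alpha_{i+1},\beta_{i+1})$ rearranges coordinates, applies $\hat\rho$ and flips the bit. It is therefore a permutation $\pi$ that does not depend on $N$.

Flag the pairs whose record holds a forward instruction entering the accepting state. Each move of the tour takes at least one step of the carousel, so this carousel has the required properties. ∎
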